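\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\sV}[2]{\left[\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right]}

\begin{document}

\title{The parameter $\alpha$ of distance-regular graphs\\
with classical parameters and large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that a distance-regular graph
with classical parameters $(d, b, \alpha, \beta)$,
where $b \ge 2$ and $d \ge 80$, satisfies
\[
\alpha \in \bigl\{0,\ b-1,\ b,\ b+\sqrt{b}\bigr\}
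\qquad \text{or} \qquad
\alpha = b^2/(b+1) .
\]
The first four values are those of the known families.
If $\alpha = b + \sqrt{b}$, then $b$ is a square
and the intersection array is given
by the same formulas as for the half dual polar graphs.
For each $b$, only finitely many graphs can attain the fifth value.
In particular, this proves a conjecture of Koolen, Ge, Lv and Yang.
The proof applies Runge's method
to the multiplicities of two eigenvalues.
For the fifth value, we also use triple intersection numbers
and Baker's theorem on hyperelliptic equations.
\end{abstract}

\section{Introduction}\label{sec:int}

One of the main problems on distance-regular graphs, due to Bannai,
is to determine the $Q$-polynomial ones of large diameter,
see~\cite{bi84} and~\cite[\S18.3]{vdkt16}.
Most known families of unbounded diameter have {\em classical parameters},
meaning that the whole intersection array is described
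by the diameter $d$ and three further numbers $b$, $\alpha$, $\beta$.
It is therefore important to know which of these arrays belong to a graph.

For $d \ge 3$, the number $b$ is an integer other than $0$ and $-1$.
The graphs with $b = 1$ were classified by Terwilliger,
see~\cite[Thm.~6.1.1]{bcn89}.
For $b \le -2$ and $d \ge 4$,
Weng~\cite{w99} showed under mild assumptions
that there are only three families of parameters.
Much less is known for $b \ge 2$.
Here, the known families of unbounded diameter
exhibit four values of $\alpha$.
\begin{center}
\begin{tabular}{cl}
\toprule
$\alpha$ & graphs \\
\midrule
$0$ & dual polar graphs, Hemmeter graphs \\
$b-1$ & bilinear, alternating and quadratic forms graphs \\
$b$ & Grassmann graphs \\
$b+\sqrt{b}$ & half dual polar graphs, Ustimenko graphs \\
\bottomrule
\end{tabular}
\end{center}
The twisted Grassmann graphs of Van Dam and Koolen~\cite{vdk05}
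and the three families recently found
by Qiao, Xia, Ge and Koolen~\cite{qxgk26}
share their intersection arrays with graphs from this table.

Various arrays have been excluded
with the help of triple intersection numbers or local eigenvalues,
see Coolsaet and Juri\v{s}i\'c~\cite{cj08}, Vidali~\cite{v18},
and Gavrilyuk and Vidali~\cite{gv26}.
The general results for $b \ge 2$ are upper bounds.
Lv and Koolen~\cite{lk24} bounded $\beta$
for all graphs except the Grassmann and bilinear forms graphs,
improving a theorem of Metsch~\cite{m99}.
Koolen, Ge, Lv and Yang~\cite{kgly25}
proved that $\alpha < b^3 + b^2 + 1$ for $d \ge 9$,
which leaves about $b^4$ candidates for $\alpha$.
For $b = 2$ and $d \ge 12$, they reduced these to
$0$, $\frac13$, $\frac23$, $1$, $\frac43$ and $2$.
They conjectured~\cite[Conj.~1.4]{kgly25} that
once $d$ exceeds an absolute constant,
$\alpha \le b + \sqrt{b}$ holds if $b$ is a square
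and $\alpha \le b$ holds otherwise,
and they verified this for $b \le 100$.

Our main result, Theorem~\ref{thm:main}, states that
a distance-regular graph with classical parameters $(d, b, \alpha, \beta)$,
$b \ge 2$ and $d \ge 80$ satisfies one of
\begin{gather}
\alpha \in \{0,\ b-1,\ b\}, \label{eqn:three} \\
(b, \alpha, \beta) = \left(q^2,\ q^2+q,\ \frac{q(q^m-1)}{q-1}\right)
\quad (q \in \Z,\ q \ge 2,\ m = 2d \pm 1), \label{eqn:half} \\
\alpha = \frac{b^2}{b+1} . \label{eqn:exc}
\end{gather}
The conjecture follows at once.
When $q$ is a prime power,
\eqref{eqn:half} gives the parameters of the half dual polar graphs
$D_{n,n}(q)$ with $n \in \{2d, 2d+1\}$.
In the case \eqref{eqn:exc},
we bound the diameter in terms of $b$ (Theorem~\ref{thm:exc}).
Consequently, for each $b \ge 2$,
all but finitely many graphs with $d \ge 4$
have one of the four values of $\alpha$ from the table
(Corollary~\ref{cor:finite}).
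We have not been able to exclude \eqref{eqn:exc}
beyond a diameter which is independent of $b$.
Nor do we determine $\beta$ in the case \eqref{eqn:three},
or show that $b$ must be a prime power.

Nonexistence proofs based on integrality of multiplicities
go back at least to Feit and Higman~\cite{fh64}.
In our setting, the multiplicities are rational functions
of two large numbers, essentially $b^d$ and $\beta$,
and the theorem of Lv and Koolen shows that these are of comparable size.
In Section~\ref{sec:conic}, we deduce from the first multiplicity
that the two numbers lie on a conic
whose coefficients are bounded independently of $d$.
On this conic, the second multiplicity depends on a single variable.
In Section~\ref{sec:half}, we use the idea of Runge~\cite{r87}
to turn its integrality into a divisibility of polynomials,
which determines the parameters.
The divisibility degenerates in the case \eqref{eqn:exc},
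and we treat that case in Section~\ref{sec:exc}.

\section{Preliminaries}\label{sec:pre}

We collect the notation and the known results that will be needed.
Our general reference is Brouwer, Cohen and Neumaier~\cite{bcn89}.

Let $\G$ be a finite connected graph of diameter $d$
with distance function $\partial$,
and write $\G_i(u)$ for the set of vertices at distance $i$ from $u$.
We call $\G$ {\em distance-regular} if the {\em intersection number}
$p^h_{ij} = |\G_i(u) \cap \G_j(v)|$
depends only on $i$, $j$ and $h = \partial(u, v)$.
We then put $c_i = p^i_{1,i-1}$, $a_i = p^i_{1,i}$ and $b_i = p^i_{1,i+1}$,
so that $a_i + b_i + c_i$ equals the valency $k = b_0$.
For three vertices $u$, $v$, $w$,
the {\em triple intersection number} $\sV{u & v & w}{i & j & h}$
is the size of $\G_i(u) \cap \G_j(v) \cap \G_h(w)$.

For an integer $b \ge 2$, let $[j] = (b^j-1)/(b-1)$.
The graph $\G$ has {\em classical parameters}
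$(d, b, \alpha, \beta)$~\cite[\S6.1]{bcn89} if
\begin{equation}\label{eqn:classical}
b_i = ([d] - [i])(\beta - \alpha [i]), \qquad
c_i = [i] (1 + \alpha [i-1]) \qquad (0 \le i \le d).
\end{equation}
From now on, $\G$ is a distance-regular graph with such parameters,
where $b \ge 2$ and $d \ge 4$.
We put
\[
N = (b+1)\alpha .
\]
From \eqref{eqn:classical} we obtain
\begin{equation}\label{eqn:small}
\begin{aligned}
c_2 &= N + b + 1, & \qquad a_1 &= \beta - 1 + \alpha([d] - 1), \\
c_3 &= [3](N+1), & a_2 &= (b+1)(a_1 - N).
\end{aligned}
\end{equation}
Thus $N$ is a nonnegative integer, and $(b+1)\beta$ is an integer.
Moreover, modulo $c_2$ we have $c_3 \equiv -b[3]$ and
$c_4 = (b^2+1)(b+1+N[3]) \equiv -b(b+1)^2(b^2+1)$.
Since $p^4_{22} = c_3 c_4 / c_2$ is an integer, it follows that
\begin{equation}\label{eqn:crude}
N < c_2 \le b^2 (b+1)^2 (b^2+1)(b^2+b+1) < 5b^8 .
\end{equation}

The eigenvalues of $\G$, in decreasing order,
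are $\theta_i = b^{-i} b_i - [i]$ $(0 \le i \le d)$~\cite[Cor.~8.4.2]{bcn89}.
Put $e_j = 1 + \alpha[d-j] + b^{d-j}\beta$.
By~\cite[Thm.~8.4.3]{bcn89}, the multiplicity of $\theta_i$ is
\begin{equation}\label{eqn:mult}
m_i = \frac{e_{2i}}{e_0} \prod_{j=0}^{i-1}
\frac{b\,[d-j]\,(\beta - \alpha[j])\,e_j}
     {[j+1]\,(\beta - \alpha[j+1] + b^{j+1})\,(1 + \alpha[d-j-1])} .
\end{equation}
We only need this formula for $i = 1, 2$.

Since $b = b_1/(\theta_1+1)$,
a graph has at most one set of classical parameters with $b$ positive.
Hence the assumption on $\alpha$ in the following theorem
excludes the Grassmann and bilinear forms graphs.

\begin{theorem}[{\cite[Thm.~1]{lk24}}]\label{thm:beta}
Let $\G$ be a distance-regular graph
with classical parameters $(d, b, \alpha, \beta)$,
where $b \ge 2$, $d \ge 3$ and $\alpha \notin \{b-1, b\}$. Then
\[
\beta < \frac{2b+4}{2b+3}\, [d]\,
\max\bigl\{(b+2)(\alpha b + \alpha + b),\ (b+1)(b^2+b+2) - 3\bigr\} .
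\]
\end{theorem}

The next result sharpens \eqref{eqn:crude}.
We use it only to lower the bound on the diameter.

\begin{theorem}[{\cite[Thm.~1.1]{kgly25}}]\label{thm:alpha}
Let $\G$ be a distance-regular graph
with classical parameters $(d, b, \alpha, \beta)$,
where $b \ge 2$ and $d \ge 9$. Then $\alpha < b^3 + b^2 + 1$.
\end{theorem}

Finally, Baker's theorem will be needed in Section~\ref{sec:exc}.

\begin{theorem}[{\cite{b69}}]\label{thm:baker}
If a polynomial $F \in \Z[z]$ has at least three simple complex roots,
then all integer solutions of $y^2 = F(z)$ are bounded in absolute value
by an effectively computable number depending only on $F$.
\end{theorem}

\section[Graphs with alpha other than 0, b-1 and b]%
{Graphs with $\boldsymbol{\alpha \notin \{0, b-1, b\}}$}\label{sec:conic}

Let $\G$ be a distance-regular graph
with classical parameters $(d, b, \alpha, \beta)$ such that
\begin{equation}\label{eqn:hyp}
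b \ge 2, \qquad d \ge 80, \qquad \alpha \notin \{0, b-1, b\} .
\end{equation}
Then $N \ge 1$, and we may define
\[
\gamma = \frac{\alpha}{b-1}, \qquad
s = b - \frac{b}{\gamma}, \qquad
X = b^d, \qquad
Y = 1 + \frac{\beta}{\gamma}, \qquad
\eta = \max\left\{1, \frac{b^2}{N}\right\} .
\]
The number $NY = N + (b^2-1)\beta$ is an integer, and so are
\begin{equation}\label{eqn:Ns}
\begin{gathered}
Ns = bN - (b^3 - b), \qquad N(s-1) = (b-1)N - (b^3 - b), \\
N(bs-1) = (b^2-1)(N - b^2) .
\end{gathered}
\end{equation}
The values $s = 0$, $1$, $1/b$ correspond to
$\alpha = b-1$, $b$, $b^2/(b+1)$, respectively.
In particular, $s \notin \{0, 1\}$.
We also have $s < b$ and $1 \le \eta \le b^2$, and \eqref{eqn:Ns} gives
\begin{equation}\label{eqn:sbound}
|s| \le b\eta, \qquad |s-1| \le b\eta, \qquad |bs-1| \le b^2\eta .
\end{equation}
As $b_{d-1} > 0$, we have $\beta > \alpha[d-1]$, that is, $Y > X/b$.
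So $X$ and $Y$ both exceed $b^{79}$, while $|s| \le b^3$.

In terms of these numbers, the factors in \eqref{eqn:mult} are
\begin{gather*}
[d-j] = \frac{X - b^j}{b^j (b-1)}, \qquad
\beta - \alpha[j] = \gamma (Y - b^j), \qquad
e_j = \gamma b^{-j} (XY - s b^{j-1}), \\
1 + \alpha[d-j-1] = \gamma b^{-j-1} (X - s b^j), \qquad
\beta - \alpha[j+1] + b^{j+1} = \gamma (Y - s b^j) .
\end{gather*}
The multiplicities thus become symmetric in $X$ and $Y$:
\begin{align}
m_1 &= \frac{(X-1)(Y-1)(XY - sb)}{(b-1)(X-s)(Y-s)}, \label{eqn:m1} \\
m_2 &= \frac{(X-1)(Y-1)(X-b)(Y-b)(XY - s)(XY - sb^3)}
            {b(b-1)(b^2-1)(X-s)(Y-s)(X-sb)(Y-sb)} . \label{eqn:m2}
\end{align}

We define a rational number $\omega$ by
\begin{equation}\label{eqn:conic}
(X + Y - s - 1)(X + Y - s - b) = \omega\, (X-s)(Y-s) .
\end{equation}
The following lemma shows that its numerator and denominator
are bounded independently of $d$.

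\begin{lemma}\label{lem:omega}
Let $\G$ be a distance-regular graph
with classical parameters satisfying \eqref{eqn:hyp}.
Then $N^2 s(s-1)\omega$ is an integer, and $3 < \omega < 6b^2\eta$.
\end{lemma}

\begin{proof}
Put $P = (X-s)(Y-s)$ and $S = X + Y - s$,
so that $\omega = (S-1)(S-b)/P$. We have
\[
(X-1)(Y-1) = P + (s-1)(S-1), \qquad XY - sb = P + s(S-b) .
\]
Substituting into \eqref{eqn:m1}, we obtain
\[
(b-1) m_1 = P + (s-1)(S-1) + s(S-b) + s(s-1)\omega .
\]
Since $NX$, $NY$ and $Ns$ are integers,
the first three terms on the right
become integers when multiplied by $N^2$.
This proves the first claim.

Both entries of the maximum in Theorem~\ref{thm:beta} are at most $3bN\eta$.
Indeed, $N\eta = \max\{N, b^2\}$, so
$(b+2)(N+b) \le 2b \cdot \frac32 N\eta$
and $b^3 + 2b^2 + 3b - 1 < 3b^3 \le 3bN\eta$.
Hence $\beta < \frac{24}{7} bN\eta [d]$, and
\[
Y - 1 = \frac{(b^2-1)\beta}{N} < \frac{24}{7}\, b(b+1)\eta (X-1)
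\le \frac{36}{7}\, b^2 \eta (X-1) .
\]
Together with $Y > X/b$, this shows that $X/Y$ and $Y/X$
are both less than $\frac{36}{7} b^2\eta$.
One of them is at most $1$, so
\[
4 \le \frac{(X+Y)^2}{XY} < 3 + \frac{36}{7}\, b^2\eta < 5.9\, b^2\eta .
\]
As $X, Y > b^{79}$ and $|s| \le b^3$,
the ratio of $\omega$ to $(X+Y)^2/(XY)$ lies between $0.99$ and $1.01$.
The second claim follows.
\end{proof}

\section{The family of the half dual polar graphs}\label{sec:half}

We keep the assumption \eqref{eqn:hyp}
and the notation of Section~\ref{sec:conic}.
Our aim is to show that the parameters are given by \eqref{eqn:half},
unless $s = 1/b$.

We consider the factor of the denominator of $m_2$
which depends on $X$, $Y$ and is absent from $m_1$. Put
\[
G = (X - sb)(Y - sb), \qquad T = X + Y - sb, \qquad \delta = s(b-1) .
\]
Then $G > 0$ and $T > X$, and for every $z$ we have
\begin{equation}\label{eqn:shift}
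(X-z)(Y-z) = G + (sb - z)(T - z) .
\end{equation}
Taking $z = s$, we may rewrite \eqref{eqn:conic} as
$(T + \delta - 1)(T + \delta - b) = \omega\,(G + \delta(T-s))$.
In other words,
\begin{equation}\label{eqn:g}
\omega G = g(T), \qquad \text{where} \quad g(z) = z^2 - \sigma z + \tau
\end{equation}
and
\begin{equation}\label{eqn:sigmatau}
\sigma = 1 + b + (\omega - 2)\delta, \qquad
\tau = (\delta - 1)(\delta - b) + \omega s \delta .
\end{equation}

\begin{lemma}\label{lem:divides}
Let $\G$ be a distance-regular graph
with classical parameters satisfying \eqref{eqn:hyp}
and $\alpha \ne b^2/(b+1)$.
Then $g(z)$ divides the polynomial
\[
f(z) = (bz - 1)(z - 1)(z - b)(z - b^2) .
\]
\end{lemma}

\begin{proof}
We first derive a divisibility of integers. By \eqref{eqn:shift},
\begin{align*}
(X-1)(Y-1) &= G + (bs-1)(T-1), & XY - s &= G + s(bT-1), \\
(X-b)(Y-b) &= G + b(s-1)(T-b), & XY - sb^3 &= G + bs(T-b^2) .
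\end{align*}
Each summand on the right becomes an integer when multiplied by $N^2$.
By \eqref{eqn:m2}, the product of the four left sides, multiplied by $N^8$,
equals
\[
m_2\, b(b-1)(b^2-1)\, N^4 \cdot N^2 (X-s)(Y-s) \cdot N^2 G ,
\]
which is an integer multiple of $N^2 G$.
Therefore, $N^2 G$ divides the integer $N^8 b^2 s^2 (s-1)(bs-1) f(T)$.
Let
\[
K = N^2 |s-1|, \qquad
L = b^2 \cdot Ns \cdot N(bs-1) \cdot N^2 s(s-1)\omega .
\]
These are integers by \eqref{eqn:Ns} and Lemma~\ref{lem:omega},
and they are nonzero since $s \notin \{0, 1, 1/b\}$.
By \eqref{eqn:g}, the divisibility above says
that $L N^2 f(T)/g(T)$ is an integer.
As $N$ divides $K$, we obtain
\begin{equation}\label{eqn:int}
L K^2 f(T)/g(T) \in \Z .
\end{equation}

Let $\ell(z) = \ell_1 z + \ell_0$ be the remainder of $f(z)$ modulo $g(z)$.
The numbers $KT$, $Ks$ and $Ks\omega$ are integers,
so by \eqref{eqn:sigmatau} the same is true of $K\sigma$ and $K^2\tau$.
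Thus $K^2 g(z/K)$ is a monic polynomial in $\Z[z]$.
When $K^4 f(z/K) \in \Z[z]$ is divided by it,
the quotient and the remainder $K^4 \ell(z/K)$ both lie in $\Z[z]$.
Evaluating at $z = KT$ and using \eqref{eqn:int}, we conclude that
\begin{equation}\label{eqn:rem}
K^3 \ell_1, \qquad K^4 \ell_0 \qquad \text{and} \qquad L K^2 \ell(T)/g(T)
\qquad \text{are integers.}
\end{equation}

Next, we estimate these numbers. Put $R = 6b^4\eta^2$.
By \eqref{eqn:sbound} we have $|\delta| \le b^2\eta$,
so Lemma~\ref{lem:omega} gives
\begin{gather*}
|\sigma| \le \omega b^2 \eta \le R, \qquad
|\tau| \le 4b^4\eta^2 + 6b^5\eta^3 \le R^2, \\
K \le bN^2\eta, \qquad |L| \le 6b^9 N^4 \eta^5 .
\end{gather*}
Modulo $g(z)$, we have
\[
z^2 \equiv \sigma z - \tau, \qquad
z^3 \equiv (\sigma^2 - \tau) z - \sigma\tau, \qquad
z^4 \equiv (\sigma^3 - 2\sigma\tau) z - \tau(\sigma^2 - \tau) .
\]
Hence, for $0 \le j \le 4$,
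the linear and constant coefficients of the remainder of $z^j$
are at most $3R^{j-1}$ and $3R^j$ in absolute value, respectively.
Write $f(z) = \sum_j f_j z^j$. Since $R \ge 24b^2$, we have
\[
\sum_{j=0}^4 |f_j| R^j = (bR+1)(R+1)(R+b)(R+b^2)
\le \left(\frac{25}{24}\right)^4 bR^4 < \frac43\, bR^4 .
\]
It follows that $|\ell_1| \le 4bR^3$ and $|\ell_0| \le 4bR^4$.

We claim that
\begin{equation}\label{eqn:large}
T > \max\bigl\{4R,\ 8b|L|K^2R^3,\ 4bK^3R^4\bigr\} .
\end{equation}
By the bounds above, the three entries are at most
$24 b^4 \eta^2$, $10368\, b^{24} N^8 \eta^{13}$
and $5184\, b^{20} N^6 \eta^{11}$, and the second of these is the largest.
If $N < b^2$, then $N^8\eta^{13} = b^{26}/N^5 \le b^{26}$.
If $N \ge b^2$, then $\eta = 1$, and Theorem~\ref{thm:alpha} gives
$N < (b+1)(b^3+b^2+1) \le \frac{39}{16} b^4$,
so $N^8\eta^{13} < 1247\, b^{32}$.
In both cases,
\[
10368\, b^{24} N^8 \eta^{13} < 2^{24} b^{56} \le b^{80} \le X < T ,
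\]
which proves \eqref{eqn:large}.

Since $T > 4R$, we have $g(T) \ge \frac{11}{16} T^2$
and $|\ell(T)| \le 5bR^3T$. Thus
\[
\left|\frac{L K^2 \ell(T)}{g(T)}\right| \le \frac{8b|L|K^2R^3}{T} < 1 ,
\]
and \eqref{eqn:rem} forces $\ell(T) = 0$.
Then $K^4\ell_0 = -K^3\ell_1 \cdot KT$ is an integer multiple of $KT$.
However, $|K^4\ell_0| \le 4bK^4R^4 < KT$ by \eqref{eqn:large}.
Therefore $\ell_0 = \ell_1 = 0$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be a distance-regular graph
with classical parameters $(d, b, \alpha, \beta)$,
where $b \ge 2$ and $d \ge 80$. Then one of the following holds:
\begin{enumerate}
\item[\rm (i)] $\alpha \in \{0, b-1, b\}$;
\item[\rm (ii)] $b = q^2$, $\alpha = q^2 + q$ and $\beta = q(q^m-1)/(q-1)$
for an integer $q \ge 2$ and $m \in \{2d-1, 2d+1\}$;
\item[\rm (iii)] $\alpha = b^2/(b+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that neither (i) nor (iii) holds, so $s \notin \{0, 1, 1/b\}$.
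By Lemma~\ref{lem:divides},
the roots of $g$ are two distinct elements of $\{1/b, 1, b, b^2\}$.
Their sum is $\sigma$ and their product is $\tau$.
Put $\varepsilon = (\omega - 2)s$.
By Lemma~\ref{lem:omega},
$\varepsilon$ is nonzero and has the same sign as $s$.
We may rewrite \eqref{eqn:sigmatau} as
\begin{equation}\label{eqn:roots}
\varepsilon = \frac{\sigma - b - 1}{b-1}, \qquad
(b+1)s^2 + (\varepsilon - b - 1)s = \frac{\tau - b}{b-1} .
\end{equation}

Assume that $b^2$ is not a root of $g$.
Then $\sigma \le b+1$ and $\tau \le b$.
The first equation of \eqref{eqn:roots} shows
that $\varepsilon$ and $s$ are negative.
But then the left side of the second equation is positive,
while its right side is not.
Hence $b^2$ is a root of $g$.
Now $\sigma > b+1$, so $s > 0$.
There are three possibilities for the other root.
\begin{center}
\begin{tabular}{cccl}
\toprule
other root & $\varepsilon$ & $\tau$ & second equation of \eqref{eqn:roots} \\
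\midrule
$1/b$ & $b - 1/b$ & $b$ & $(b+1)\,s\,(s - 1/b) = 0$ \\
$1$ & $b$ & $b^2$ & $(s-1)\bigl((b+1)s + b\bigr) = 0$ \\
$b$ & $b+1$ & $b^3$ & $(b+1)(s^2 - b) = 0$ \\
\bottomrule
\end{tabular}
\end{center}
The first two are impossible, since $s > 0$ and $s \notin \{1, 1/b\}$.
Thus $s^2 = b$.
As $s$ is rational and positive, it is an integer $q \ge 2$.
We obtain
\[
\gamma = \frac{b}{b-s} = \frac{q}{q-1}, \qquad
\alpha = (b-1)\gamma = q^2 + q, \qquad
\omega = 2 + \frac{\varepsilon}{s} = \frac{(q+1)^2}{q} .
\]
With these values, \eqref{eqn:conic} reduces to $q(X+Y)^2 = (q+1)^2 XY$,
that is,
\[
(qX - Y)(X - qY) = 0 .
\]
Since $X = q^{2d}$, we get $Y = q^m$ with $m = 2d \pm 1$.
Finally, $\beta = \gamma(Y-1) = q(q^m-1)/(q-1)$, so (ii) holds.
\end{proof}

As $b^2/(b+1) < b$, we obtain the conjecture of Koolen, Ge, Lv and Yang
in a stronger form.

\begin{corollary}\label{cor:conj}
A distance-regular graph with classical parameters $(d, b, \alpha, \beta)$,
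where $b \ge 2$, $d \ge 80$ and $\alpha > b$, does not exist
unless $b$ is a square, $\alpha = b + \sqrt{b}$,
and $\beta$ is given by \eqref{eqn:half}. \qed
\end{corollary}

\noindent
{\bf Note.}
If \eqref{eqn:crude} is used in place of Theorem~\ref{thm:alpha},
then the right side of \eqref{eqn:large} is less than $2^{32} b^{88}$,
and the same proof works for $d \ge 120$.
Some assumption on the diameter is necessary,
as the graph $E_{7,7}(q)$ has $d = 3$, $b = q^4$
and $\alpha = q^4 + q^3 + q^2 + q$, see~\cite[Table~6.1]{bcn89}.
Also, conditions on the numbers $c_i$ alone
cannot give Theorem~\ref{thm:main}.
For instance, the value $\alpha = b(b-1)/(b+1)$, which we have excluded,
yields $c_i = (b^{2i}-1)/(b^2-1)$,
and these numbers occur for dual polar graphs when $b$ is a prime power.

\section[A family with c2 = b\textasciicircum 2 + b + 1]%
{A family with $\boldsymbol{c_2 = b^2 + b + 1}$}\label{sec:exc}

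It remains to consider a distance-regular graph $\G$
with classical parameters
\begin{equation}\label{eqn:fam}
\left(d,\ b,\ \frac{b^2}{b+1},\ \beta\right) \qquad (b \ge 2,\ d \ge 80).
\end{equation}
Here $N = b^2$, $\eta = 1$, $s = 1/b$ and $c_2 = b^2 + b + 1$.
The factor $G = (X-1)(Y-1)$ now cancels in \eqref{eqn:m2},
but Lemma~\ref{lem:omega} still applies.
We first improve its lower bound on $\omega$.
The point is that certain triple intersection numbers
have an average close to the nonintegral number $\alpha + 1$,
so their variance cannot be small.
This is a standard use of integrality,
cf.~Cameron and Soicher~\cite{cs07}.

\begin{lemma}\label{lem:four}
Let $\G$ be a distance-regular graph
with classical parameters \eqref{eqn:fam}. Then $\omega > 4$.
\end{lemma}

\begin{proof}
Fix a vertex $u$.
Let $M$ be the adjacency matrix of the subgraph induced on $\G_1(u)$,
and let $W$ be the $01$-matrix
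with rows indexed by $\G_1(u)$ and columns indexed by $\G_2(u)$
which records adjacency.
The $(v, w)$-entry of $MW$ is $\sV{u & v & w}{1 & 1 & 1}$.
We estimate the sum $\Sigma$ of the squares of these entries in two ways.

Counting the common neighbours of two vertices of $\G_1(u)$ gives
\[
WW^\top = (c_2 - 1)J + (k - c_2)I + (a_1 - c_2)M - M^2 ,
\]
where $J$ is the all-one matrix.
The all-one vector is an eigenvector of $M$ and of $WW^\top$,
with eigenvalues $a_1$ and $b_1c_2$, respectively.
An eigenvector of $M$ which is orthogonal to it and has eigenvalue $\theta$
is an eigenvector of $WW^\top$ with eigenvalue
$k - c_2 + (a_1 - c_2)\theta - \theta^2$.
Since $a_1 \ge c_2$ by \eqref{eqn:small}, this is at most $k + a_1^2/4$.
As the trace of $M^2$ is $ka_1$, we obtain
\[
\Sigma = \operatorname{tr}(M^2 WW^\top)
\le a_1^2 b_1 c_2 + k a_1 \left(k + \frac{a_1^2}{4}\right) .
\]

On the other hand, $MW$ has $kb_1/c_2$ columns, each with sum $c_2a_1$.
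The column of $w$ is supported on the vertices $v$ with $\partial(v, w) \le 2$.
By \eqref{eqn:small}, their number is
$c_2 + a_2 = (b+1)(a_1 + 1 - b\alpha) \le (b+1)a_1$.
Every integer $t$ satisfies $t^2 \ge (2b+1)t - b(b+1)$,
and applying this to the entries at these vertices gives
\[
\Sigma \ge \frac{kb_1}{c_2} \bigl((2b+1)c_2a_1 - b(b+1)^2a_1\bigr)
= k b_1 a_1 \left(\alpha + 1 + \frac{b}{(b+1)c_2}\right) .
\]
Comparing the two estimates, we find that
\begin{equation}\label{eqn:variance}
\alpha + 1 + \frac{b}{(b+1)c_2}
\le \frac{a_1c_2}{k} + \frac{k}{b_1} + \frac{a_1^2}{4b_1} .
\end{equation}

Put $\kappa = XY/((X-b)(Y-b))$.
Since $X, Y > b^{79}$, we have $1 < \kappa < 1 + b^{-76}$. From
\[
k = \frac{\gamma (X-1)(Y-1)}{b-1}, \qquad
b_1 = \frac{\gamma (X-b)(Y-b)}{b-1}
\]
we get $k/b_1 < \kappa$, and hence $a_1/k < (k - b_1)/b_1 < \kappa - 1$.
Furthermore,
\[
\gamma(X+Y-s-1) = a_1 + b + 1, \qquad
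\gamma(X+Y-s-b) = a_1 + b + 1 - \alpha ,
\]
and both numbers exceed $a_1$.
As $s > 0$, the equation \eqref{eqn:conic} gives
$a_1^2 < \gamma^2 \omega XY$, that is, $a_1^2/b_1 < \alpha\omega\kappa$.

Suppose now that $\omega \le 4$. Then \eqref{eqn:variance} implies
\[
\frac{b}{(b+1)c_2} < (c_2 + \alpha + 1)(\kappa - 1) < 2c_2\, b^{-76} .
\]
This is false, since $c_2 < b^3$. Therefore $\omega > 4$.
\end{proof}

\noindent
{\bf Note.}
The integrality of $m_1$ would not suffice for the next theorem.
For $b = \omega = 4$ and $s = 1/4$,
the equation \eqref{eqn:conic} has the solutions
$X = 4^d$, $Y = (2^d \pm 3/2)^2$ for every $d$.
These are ruled out by Lemma~\ref{lem:four}.

\begin{theorem}\label{thm:exc}
For each $b \ge 2$ there is an effectively computable number $d_0(b)$ such that
a distance-regular graph with classical parameters \eqref{eqn:fam}
and $d \ge d_0(b)$ does not exist.
\end{theorem}

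\begin{proof}
Fix $b$.
By Lemmas~\ref{lem:omega} and~\ref{lem:four},
$b^2(b-1)\omega$ is an integer and $4 < \omega < 6b^2$.
This leaves an explicit finite list of values,
so it suffices to bound $d$ for a fixed $\omega$.

Put $U = X - s$, $V = Y - s$ and $p = (1-s) + (b-s)$.
Then \eqref{eqn:conic} reads
\[
V^2 - \bigl((\omega-2)U + p\bigr)V + U^2 - pU + (1-s)(b-s) = 0 .
\]
Since $V$ is rational, the discriminant
\[
\Delta(X) = \omega(\omega-4)(X-s)^2 + 2\omega p\,(X-s) + (b-1)^2
\]
of this equation is the square of a rational number.
We regard $\Delta$ as a polynomial, which is quadratic as $\omega > 4$.
Since $s < 1$, we have $p > b-1$,
and so $\omega^2p^2 > \omega(\omega-4)(b-1)^2$.
Thus $\Delta$ has two distinct roots, at least one of which is nonzero.

Write $d = 3j + i$ with $i \in \{0, 1, 2\}$.
The polynomial $\Delta(b^i z^3)$ has at least three simple complex roots,
and its value at $z = b^j$ is a rational square.
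After multiplying it by the square of a suitable positive integer,
we obtain a polynomial $F \in \Z[z]$,
depending only on $b$, $\omega$ and $i$,
such that $F(b^j)$ is the square of an integer.
Theorem~\ref{thm:baker} now gives an effective bound on $j$, and hence on $d$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $b \ge 2$ be an integer.
With finitely many exceptions, every distance-regular graph
with classical parameters $(d, b, \alpha, \beta)$ and $d \ge 4$
either has $\alpha \in \{0, b-1, b\}$,
or has the parameters \eqref{eqn:half}.
\end{corollary}

\begin{proof}
Let $\G$ be an exception.
By Theorems~\ref{thm:main} and~\ref{thm:exc},
its diameter is less than $\max\{80, d_0(b)\}$.
By \eqref{eqn:crude}, $\alpha$ is bounded in terms of $b$,
and then so is $\beta$ by Theorem~\ref{thm:beta}.
Hence the diameter and the valency $k = \beta[d]$ of $\G$
are both bounded in terms of $b$,
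and there are only finitely many such graphs.
\end{proof}

\end{document}
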